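\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\pp}{{\mathcal{P}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Tur\'an's inequality and the Gauss--Lucas theorem for
regular quaternionic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complex polynomial $P$ of degree $n$ with all its zeros in the
closed unit disc satisfies Tur\'an's inequality
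$\|P'\|\geq\frac n2\|P\|$. We show that the quaternionic analogue is
false in every degree $n\geq3$, and that the best constant is
$\frac2\pi(\log n-\log\log n)+O(1)$. Under the same hypothesis on the
zeros, the largest possible modulus of a critical point is
$n/(\log n+O(1))$. Both growth rates are found by comparing the
maximum and the minimum of $|P|$ on the 2-spheres of conjugate
quaternions.
\end{abstract}


\section{Introduction}

We write $\hh$ for the division algebra of quaternions, $1,i,j,k$ for
its usual basis and $\s=\{q\in\hh:q^2=-1\}$ for the set of its
imaginary units. The plane $\rr+i\rr$ is identified with $\cc$. The
conjugacy class of $x+iy\in\cc$ in $\hh$ is $x+y\s$: a 2-sphere, which
shrinks to a point when $y=0$.

The polynomials in the theory of (slice) regular functions of Gentili
and Struppa \cite{advances} are those with coefficients on the right.
For such a \emph{regular polynomial} we use the notations
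$$P(q)=\sum_{l=0}^nq^la_l,\qquad P'(q)=\sum_{l=1}^nlq^{l-1}a_l,\qquad
\|P\|=\max_{|q|=1}|P(q)|,$$
and we call the zeros of $P'$ the \emph{critical points} of $P$.

Three classical theorems relate the zeros of a complex polynomial of
degree $n$ to its derivative. If all the zeros lie in the closed unit
disc, then so do the critical points (Gauss--Lucas), and
\begin{equation}\label{turan}
\|P'\|\geq\frac n2\,\|P\|
\end{equation}
(Tur\'an \cite{turan}). If no zero lies in the open disc, then
Bernstein's inequality $\|P'\|\leq n\|P\|$ improves to
$\|P'\|\leq\frac n2\|P\|$ (Erd\H os--Lax \cite{lax}).

All three have been studied over $\hh$. Gal and Sabadini \cite{gs}
extended Bernstein's inequality and showed by an example that the
Erd\H os--Lax inequality does not extend; see also \cite{xu}. After
work of Vlacci \cite{vlacci}, Ghiloni and Perotti \cite{gp} proved
that the Gauss--Lucas theorem, reformulated by rotation about the real
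axis, holds only in degree 2. Their substitute locates the critical
points by means of the zeros of auxiliary complex polynomials, rather
than those of $P$. Inequality \eqref{turan} has been established indegrees $n\leq2$ and for special classes of regular polynomials, see
\cite{book, cg}; a recent variant appears in \cite{qj}. To our
knowledge it has remained open whether \eqref{turan} holds in general,
and the growth of the best constant was not known in any of the three
theorems.

\begin{definition}
Let $\pp_n$ be the set of regular polynomials of degree $n$ whose
zeros all lie in the closed unit ball of $\hh$. The
\textnormal{Tur\'an constant} and, for $n\geq2$, the
\textnormal{critical radius} of degree $n$ are
$$T_n=\inf_{P\in\pp_n}\frac{\|P'\|}{\|P\|},\qquad
R_n=\sup\{|q|:P'(q)=0\text{ for some }P\in\pp_n\}.$$
\end{definition}

Over $\cc$ these numbers would be $n/2$ and $1$. Our main result
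answers the question on \eqref{turan} in every degree and determines
$T_n$ up to a bounded term.

\begin{theorem}[Tur\'an Inequality]\label{mainturan}
Inequality \eqref{turan} holds for all $P\in\pp_n$ if, and only if,
$n\leq2$. As $n\to\infty$,
$$T_n=\frac2\pi\,(\log n-\log\log n)+O(1).$$
\end{theorem}

The same method gives the sharp asymptotic form of the other two
theorems.

\begin{theorem}[Gauss--Lucas Theorem]\label{maingl}
We have $R_2=1$ and $R_n>1$ for $n\geq3$. For all large $n$,
$$\frac{n}{\log n+2}\leq R_n\leq\frac{n}{\log n}.$$
\end{theorem}

\begin{theorem}[Erd\H os--Lax Inequality]\label{mainel}
Let $n\geq2$. The supremum of $\|P'\|/\|P\|$ over the regular
polynomials of degree $n$ with no zeros in the open unit ball lies
between $n-1$ and $n$.
\end{theorem}

The starting point is the idea with which Gentili and Stoppato
\cite{open} proved the minimum modulus principle and the open mapping
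theorem. A regular function is affine on each sphere $x+y\s$, where
its modulus is therefore constant or has just one maximum and one
minimum; moreover, regular products and reciprocals become pointwise
ones after a conjugation of the variable within the sphere. In section
\ref{matrixsection} we put this in matrix form. The product of the two
extreme values of $|P|$ on a sphere is the modulus of a polynomial
with real coefficients, and so obeys the classical theory. Their ratio
equals 1 on the real axis, but can be exponentially large in $n$
elsewhere. Sections \ref{glsection} and \ref{turansection} measure the
effect of this ratio on the derivative.


\section{Preliminary results}

We collect here the known facts that will be used; a general reference
is \cite{libro}. The first one is proven in \cite{open}.

\begin{theorem}\label{affine}
Let $P$ be a regular polynomial and $x,y\in\rr$. There are $b,c\in\hh$
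with $P(x+yI)=b+Ic$ for every $I\in\s$.
\end{theorem}

\begin{definition}
The \textnormal{regular product} of $P(q)=\sum_lq^la_l$ and
$Q(q)=\sum_mq^mb_m$ is $P*Q(q)=\sum_{l,m}q^{l+m}a_lb_m$. The
\textnormal{regular conjugate} of $P$ is $P^c(q)=\sum_lq^l\bar a_l$,
and its \textnormal{symmetrization} is $P^s=P*P^c$.
\end{definition}

The coefficients of $P^s$ are real, and $P^s(x)=|P(x)|^2$ for
$x\in\rr$. For a complex holomorphic function $A$ we likewise write
$A^c(z)=\overline{A(\bar z)}$. The next statement is the quaternionic
fundamental theorem of algebra, see \cite[\S16]{lam}.

\begin{theorem}\label{factor}
A regular polynomial of degree $n\geq1$ can be written as
\begin{equation}\label{factorization}
P(q)=(q-p_1)*\dots*(q-p_n)\,a_n,\qquad p_l\in\hh .
\end{equation}
Setting $\alpha_l=\re p_l+i|\im p_l|$, we have
$P^s(z)=|a_n|^2\prod_l(z-\alpha_l)(z-\bar\alpha_l)$ for $z\in\cc$.
\end{theorem}

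Multiplying $P$ on the right by a non-zero constant affects neither
its zeros, nor its critical points, nor $\|P'\|/\|P\|$. We may thus
take $a_n=1$ when convenient.


\section{The extreme values on the 2-spheres}\label{matrixsection}

Identify $h=u+vj\in\hh$, where $u,v\in\cc$, with the row vector
$(u,v)\in\cc^2$. Left multiplication by a complex number is then
scalar multiplication. Right multiplication by a quaternion is given
by the standard representation
$$\chi(u+vj)=\begin{pmatrix}u&v\\-\bar v&\bar u\end{pmatrix}.$$
The matrix $\chi(a)$ is $|a|$ times a unitary matrix, and
$\det\chi(a)=|a|^2$.

\begin{definition}
The \textnormal{matrix} of $P(q)=\sum_lq^la_l$ is
$M_P(z)=\sum_lz^l\chi(a_l)$, $z\in\cc$.
\end{definition}

Clearly $M_{P*Q}=M_PM_Q$ and $M_{P'}=M_P'$. Also $\det M_P=P^s$,
because the two polynomials agree on $\rr$. Splitting each
coefficient, we can write $P=A+Bj$ with complex polynomials $A,B$, and
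then
\begin{equation}\label{split}
M_P=\begin{pmatrix}A&B\\-B^c&A^c\end{pmatrix},\qquad P^s=AA^c+BB^c .
\end{equation}
With $b,c$ as in theorem \ref{affine}, $M_P(x+iy)=\chi(b)+i\chi(c)$.
The following proposition restates, in these terms, the description of
$|P|$ on $x+y\s$ given in \cite{open}.

\begin{prop}\label{singular}
For $z=x+iy\in\cc$ and $h=u+vj$ with $|h|=1$,
\begin{equation}\label{conjugation}
|(u,v)\,M_P(z)|=|P(h^{-1}zh)|.
\end{equation}
Hence the singular values of $M_P(z)$ are the maximum and the minimum
of $|P|$ on $x+y\s$, and their product is $|P^s(z)|$.
\end{prop}

\begin{proof}
The row vector $(u,v)M_P(z)$ is the quaternion
$\sum_lz^lha_l=hP(h^{-1}zh)$. As $h$ varies, $h^{-1}zh$ covers
$x+y\s$.
\end{proof}

In particular, $P$ has a zero on $x+y\s$ exactly when $P^s(x+iy)=0$.
Thus $P\in\pp_n$ if, and only if, the complex roots of $P^s$ lie in
the closed unit disc, that is, $|p_l|\leq1$ for all $l$ in
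\eqref{factorization}. Writing $\|\cdot\|$ also for the operator norm
of a matrix, we obtain

\begin{corollary}\label{norm}
$\|P\|=\max_{0\leq\theta\leq\pi}\|M_P(e^{i\theta})\|$. If $P$ has
degree $n$, then $\|M_P(z)\|\leq\max(1,|z|^n)\,\|P\|$ for all
$z\in\cc$.
\end{corollary}

\begin{proof}
The first claim follows from proposition \ref{singular}. For the
second, apply the maximum principle to $M_P(z)$ and to $z^nM_P(1/z)$
in the unit disc.
\end{proof}

To estimate operator norms we will use an elementary remark: the norm
of a matrix does not decrease when each entry is replaced by an upper
bound for its modulus. This already suffices for the Erd\H os--Lax
problem.

\begin{proof}[Proof of theorem \ref{mainel}]
The upper bound is the Bernstein inequality of \cite{gs}. It also
follows by applying the complex inequality to $\xi M_P(z)\zeta$, for
unit row and column vectors $\xi,\zeta$. For the lower bound, let
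$P=A+Bj$ with
$$A(z)=\frac14z^{n-2}(z-i)^2,\qquad B(z)=\frac14(1+z^2).$$
All the roots of $P^s(z)=\frac1{16}(1+z^2)^2(1+z^{2n-4})$ have modulus
1. The moduli of the entries of $M_P(e^{i\theta})$ form the matrix
$$\frac12\begin{pmatrix}1-\sin\theta&|\cos\theta|\\
|\cos\theta|&1+\sin\theta\end{pmatrix},$$
which is an orthogonal projection. Hence $\|P\|\leq1$, whereas
$\|P'\|\geq|A'(-i)|=n-1$.
\end{proof}


\section{The critical points}\label{glsection}

The spheres containing critical points are given by the roots of
$(P')^s$, which we now compute. Let $P$ be as in \eqref{factorization}
with $a_n=1$, and fix $z\in\cc$ with $P^s(z)\neq0$. Identifying
scalars with scalar matrices, set
$$X_l=z-\chi(p_l),\qquad V_l=\chi(\im p_l),\qquad
\Delta_l=(z-\alpha_l)(z-\bar\alpha_l).$$
For $l\leq m$ let $Z_{lm}=X_{l+1}\cdots X_{m-1}$, which is the
identity when $m\leq l+1$, and let
$$\gamma_{lm}=\gamma_{ml}
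=-\frac12\tr\left(V_lZ_{lm}V_mZ_{lm}^{-1}\right).$$

\begin{lem}\label{formula}
With $\sigma=\frac12\sum_l\left(\frac1{z-\alpha_l}
+\frac1{z-\bar\alpha_l}\right)$, we have
$$\frac{(P')^s(z)}{P^s(z)}
=\sigma^2+\sum_{l,m=1}^n\frac{\gamma_{lm}}{\Delta_l\Delta_m}.$$
\end{lem}

\begin{proof}
Put $Y_l=X_{l+1}\cdots X_n$. Since $M_P=X_1\cdots X_n$ and
$X_l^{-1}=(z-\re p_l+V_l)/\Delta_l$,
$$M_P^{-1}M_P'=\sum_lY_l^{-1}X_l^{-1}Y_l=\sigma+W,\qquad
W=\sum_l\frac{Y_l^{-1}V_lY_l}{\Delta_l}.$$
The matrix $W$ has trace zero, so
$\det(\sigma+W)=\sigma^2-\frac12\tr W^2$. It remains to expand
$\tr W^2$, noting that $Y_lY_m^{-1}=Z_{lm}X_m$ for $l<m$ and that
$X_m$ commutes with $V_m$.
\end{proof}

The size of $\gamma_{lm}$ is governed by the ratio between the extreme
values of a partial product of \eqref{factorization} on the sphere
through $z$. This gives a bound valid in every degree.

\begin{theorem}\label{glupper}
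For all $n\geq2$, $R_n\leq\coth\dfrac{\log(2n)}{n+1}$.
\end{theorem}

\begin{proof}
Let $P\in\pp_n$ have a critical point of modulus $r>1$, and choose
$z\in\cc$ with $|z|=r$ and $(P')^s(z)=0$. Write $r=\coth\mu$ with
$\mu>0$, so that
$$\frac{r+1}{r-1}=e^{2\mu},\qquad \frac1{r^2-1}=\sinh^2\mu,\qquad
\frac1{r+1}=e^{-\mu}\sinh\mu .$$
The map $\alpha\mapsto1/(z-\alpha)$ sends the closed unit disc onto a
disc of radius $1/(r^2-1)$, at distance $1/(r+1)$ from the origin.
This disc contains $\sigma/n$ by convexity. Therefore
\begin{equation}\label{disc}
|\sigma|\geq ne^{-\mu}\sinh\mu,\qquad
\frac{|\im p_l|}{|\Delta_l|}
=\frac12\left|\frac1{z-\alpha_l}-\frac1{z-\bar\alpha_l}\right|
\leq\sinh^2\mu .
\end{equation}
By proposition \ref{singular}, the singular values of each $X_l$ lie
in $[r-1,r+1]$. Thus the singular values $s_1\geq s_2$ of $Z_{lm}$
satisfy $s_1/s_2\leq e^{2\mu(m-l)}$. As $V_l$ is $|\im p_l|$ times a
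unitary matrix, the Cauchy--Schwarz inequality for the trace gives
\begin{align*}
|\gamma_{lm}|&\leq\frac12|\im p_l||\im p_m|
\sqrt{s_1^2+s_2^2}\,\sqrt{s_1^{-2}+s_2^{-2}}\\
&=\frac12|\im p_l||\im p_m|\left(\frac{s_1}{s_2}+\frac{s_2}{s_1}\right)
\leq|\im p_l||\im p_m|\cosh\big(2\mu(m-l)\big).
\end{align*}
By lemma \ref{formula} and \eqref{disc},
$$n^2e^{-2\mu}\sinh^2\mu\leq|\sigma|^2\leq
\sinh^4\mu\sum_{l,m=1}^n\cosh\big(2\mu(m-l)\big)
=\sinh^2\mu\,\sinh^2(n\mu).$$
Hence $ne^{-\mu}\leq\sinh(n\mu)<\frac12e^{n\mu}$, that is,
$(n+1)\mu>\log(2n)$.
\end{proof}

This bound is nearly attained by inserting a long block of equal
factors between two short blocks from a perpendicular direction.
Regular powers are denoted by a starred exponent.

\begin{prop}\label{glexample}
Let $n=2a+b$ with integers $a,b\geq1$, and let
$$P(q)=(q-j)^{*a}*(q-i)^{*b}*(q-j)^{*a}.$$
For $\mu>0$, the polynomial $P\in\pp_n$ has a critical point on the
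sphere $(\coth\mu)\,\s$ if, and only if, $\mu$ is a zero of
$$\Phi(\mu)=b^2+4a^2\cosh^2(b\mu)-n^2\coth^2\mu .$$
\end{prop}

\begin{proof}
Apply lemma \ref{formula} at $z=ir$, $r=\coth\mu$. Each $\Delta_l$
equals $\Delta=1-r^2$, and $\sigma^2=-n^2r^2/\Delta^2$. In computing
$\gamma_{lm}$, the factors of $Z_{lm}$ that belong to the block of $l$
or to the block of $m$ cancel, since they commute with $V_l$ or $V_m$,
respectively. So $\gamma_{lm}=1$ if $l,m$ belong to the same block,
and $\gamma_{lm}=-\frac12\tr(\chi(i)\chi(j))=0$ if they belong to
adjacent blocks. For the remaining $2a^2$ ordered pairs, with
$D=\operatorname{diag}\big((z-i)^b,(z+i)^b\big)$,
$$\gamma_{lm}=-\frac12\tr\big(\chi(j)D\chi(j)D^{-1}\big)
=\frac12\left[\Big(\frac{r+1}{r-1}\Big)^b
+\Big(\frac{r-1}{r+1}\Big)^b\right]=\cosh(2b\mu).$$
Hence $\Delta^2(P')^s(z)/P^s(z)
=-n^2r^2+b^2+2a^2+2a^2\cosh(2b\mu)=\Phi(\mu)$.
\end{proof}

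\begin{ex}
\textnormal{The polynomial $(q-j)*(q-i)*(q-j)$ has a critical point of
modulus $r>1$, where $9r^4-14r^2+1=0$; thus $r=1.21\ldots$}
\end{ex}

\begin{proof}[Proof of theorem \ref{maingl}]
For $n=2$ the only critical point is $(p_1+p_2)/2$, so $R_2=1$. For
$n\geq3$ the function $\Phi$ tends to $-\infty$ as $\mu\to0$ and to
$+\infty$ as $\mu\to\infty$. It has a zero, so $R_n>1$.

Since $\coth t\leq1+1/t$ for $t>0$, theorem \ref{glupper} gives
$R_n\leq1+(n+1)/\log(2n)$, which is less than $n/\log n$ for large
$n$. For the lower bound, choose
$$a=\left\lceil\frac n{2\log n}\right\rceil,\qquad b=n-2a,\qquad
\mu_0=\frac{\log n+2}n .$$
Then $b\mu_0=\log n+1+o(1)$, whence
$$2a\cosh(b\mu_0)=\left(\frac e2+o(1)\right)\frac{n^2}{\log n},\qquad
n\coth\mu_0=(1+o(1))\frac{n^2}{\log n}.$$
For large $n$ we get $\Phi(\mu_0)>0$. So $\Phi$ vanishes somewhere in
$(0,\mu_0)$, and $R_n>\coth\mu_0>1/\mu_0$.
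\end{proof}


\section{Tur\'an's inequality}\label{turansection}

We first decide in which degrees \eqref{turan} is true.

\begin{theorem}\label{lowdegree}
$T_n=n/2$ for $n=1,2$, and $T_n<n/2$ for all $n\geq3$.
\end{theorem}

\begin{proof}
If $P(q)=q-p\in\pp_1$, then $\|P\|\leq2=2\|P'\|$. If
$P(q)=q^2+qa_1+a_0\in\pp_2$, then $|a_0|=|p_1p_2|\leq1$, so
$\|P\|\leq2+|a_1|=\|P'\|$. In both degrees $q^n+1$ gives equality.

For $n\geq3$ and $\varepsilon\in\rr$, let
$P_\varepsilon=A_\varepsilon+B_\varepsilon j$ with
$$A_\varepsilon(z)=(z-i)^{n-2}(z^2+1+2i\varepsilon z),\qquad
B_\varepsilon(z)=\varepsilon(z-i)^{n-2}(z^2-1).$$
By \eqref{split}, $P_\varepsilon^s(z)=(1+\varepsilon^2)(1+z^2)^n$, so
$P_\varepsilon\in\pp_n$. For $z=e^{i\theta}$ and $t=(1-\sin\theta)/2$
we compute
$$|A_0(z)|^2=4^nt^{n-1}(1-t),\qquad
|A_0'(z)|^2=4^{n-1}t^{n-2}\big((n-1)^2-n(n-2)t\big).$$
On $[0,1]$ both functions are largest at $t=(n-1)/n$ and nowhere else.
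This value corresponds to the two points $z_1,z_2$ with
$\sin\theta=-(n-2)/n$. By \eqref{conjugation},
$$|P_0'(h^{-1}zh)|^2=|u|^2|A_0'(z)|^2+|v|^2|A_0'(\bar z)|^2,$$
and similarly for $P_0$. Since $\bar z_1,\bar z_2\notin\{z_1,z_2\}$,
the only maximum points of $|P_0'|$, and of $|P_0|$, on the unit
sphere of $\hh$ are $z_1$ and $z_2$.

Let $z=e^{i\theta}$ be one of them. Then $zA_0'(z)/A_0(z)=n/2$: the
real part is $n/2$ because the roots of $A_0$ have modulus 1, and the
imaginary part vanishes at a maximum of $|A_0|$ on the circle. From
$z^2+1+2i\varepsilon z=2z(\cos\theta+i\varepsilon)$ we get
$$|A_\varepsilon(z)|=\|P_0\|\sqrt{1+\frac{\varepsilon^2}{\cos^2\theta}},
\qquad \frac{zA_\varepsilon'(z)}{A_\varepsilon(z)}
=\frac n2+\frac{i\sin\theta}{\cos\theta+i\varepsilon}
-\frac{i\sin\theta}{\cos\theta}.$$
It follows that $\|P_\varepsilon\|\geq\|P_0\|$. As
$|P_\varepsilon'(z)|^2=|A_\varepsilon'(z)|^2+O(\varepsilon^2)$, it
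also follows that
$$|P_\varepsilon'(z)|=\|P_0\|\left(\frac n2
+\varepsilon\frac{\sin\theta}{\cos^2\theta}\right)+O(\varepsilon^2).$$
Thus $\partial_\varepsilon|P_\varepsilon'(q)|^2<0$ for $\varepsilon$
near 0 and $q$ in a neighborhood of $\{z_1,z_2\}$. On the rest of the
unit sphere, $|P_0'|$ is bounded away from its maximum. For small
$\varepsilon>0$ we conclude that
$\|P_\varepsilon'\|<\|P_0'\|=\frac n2\|P_0\|
\leq\frac n2\|P_\varepsilon\|$.
\end{proof}

We now look for the correct replacement of \eqref{turan}. On the real
axis the two extreme values coincide, and the constant $n/2$ survives.

\begin{lem}\label{real}
If $P\in\pp_n$, then $|P(x)|\leq\frac2n\|P'\|$ for all $x\in[-1,1]$.
\end{lem}

\begin{proof}
For real $t$, $|P(t)|=|a_n|\prod_l|t-\alpha_l|$ with
$|\alpha_l|\leq1$. If $|t|>1$, then
$$\frac{|tP'(t)|}{|P(t)|}\geq t\frac d{dt}\log|P(t)|
=\sum_l\re\frac t{t-\alpha_l}\geq\frac n2,$$
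while $|P'(t)|\leq|t|^{n-1}\|P'\|$ by corollary \ref{norm}. Hence
$|t|^{-n}|P(t)|\leq\frac2n\|P'\|$. Now let $0<|x|<1$ and $t=1/x$.
Since $|1-x\alpha|^2-|x-\alpha|^2=(1-x^2)(1-|\alpha|^2)$,
$$|P(x)|\leq|a_n|\prod_l|1-x\alpha_l|=|t|^{-n}|P(t)|
\leq\frac2n\|P'\|.$$
The cases $x=0,\pm1$ follow by continuity.
\end{proof}

So, if $\|P'\|$ is much smaller than $n\|P\|$, then $P$ is small on
the real diameter and has to grow steeply on the way to its maximum.
The two-constants theorem measures this growth. We will use the
function
$$L(z)=\log\frac{1+z}{1-z},$$
which maps the unit disc onto the strip $|\im w|<\pi/2$. It is real on
$(-1,1)$, and $\im L=\pi/2$ on the open upper semicircle.

\begin{theorem}\label{turanlower}
Let $P\in\pp_n$ and $T=\|P'\|/\|P\|$. Then $Te^{\pi T/2}\geq n/2$.
\end{theorem}

\begin{proof}
We may suppose that $\|P\|=1$ and that $\eta=2T/n$ is less than 1. By
corollary \ref{norm}, there are a point $z_0$ of the closed upper unit
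semicircle and unit row and column vectors $\xi,\zeta$ such that the
complex polynomial $\varphi(z)=\xi M_P(z)\zeta$ satisfies
$\varphi(z_0)=1$. We have $|\varphi|\leq1$ and $|\varphi'|\leq T$ on
the closed disc. By lemma \ref{real}, $|\varphi|\leq\eta$ on $[-1,1]$;
in particular $z_0\neq\pm1$.

In the upper half-disc, $\omega=1-\frac2\pi\im L$ is the harmonic
measure of the diameter. The function $\log|\varphi|-\omega\log\eta$
is subharmonic and bounded above there, and it is non-positive at all
boundary points other than $\pm1$. Hence
$\log|\varphi|\leq\omega\log\eta$. Both sides vanish at $z_0$, and
comparing their radial derivatives at that point gives
$$T\geq|\varphi'(z_0)|\geq|\nabla\omega(z_0)|\log\frac1\eta
=\frac4{\pi|1-z_0^2|}\log\frac1\eta\geq\frac2\pi\log\frac n{2T}.$$
\end{proof}

Let $\tau_n$ be the positive solution of $\tau e^{\pi\tau/2}=n$. Then
\begin{equation}\label{tau}
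\tau_n=\frac2\pi(\log n-\log\tau_n)
=\frac2\pi(\log n-\log\log n)+O(1).
\end{equation}
To show that theorem \ref{turanlower} is essentially optimal, we start
from $g=e^{-i\tau L}$, which is extremal in the two-constants theorem.
Although $g$ is very large on the upper semicircle, $gg^c=1$. By
\eqref{split}, a small term of high degree in the direction of $j$ is
then enough to bring all the zeros into the ball.

\begin{theorem}\label{turanupper}
$T_n\leq\tau_n+5+o(1)$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Write $\tau=\tau_n$ and $\delta=e^{-\pi\tau/2}=\tau/n$. All implied
constants below are absolute. In the unit disc, let
$$G(z)=\delta\left(\frac{1-z^2}2\right)^4e^{-i\tau L(z)}.$$
Since $|\delta e^{-i\tau L}|\leq1$ and $L^c=L$, we have
\begin{equation}\label{G}
|G|\leq1,\qquad |GG^c|\leq\delta^2,\qquad
G'(z)=-\frac{8z+2i\tau}{1-z^2}\,G(z).
\end{equation}
By induction, for $0\leq l\leq4$ the derivative $G^{(l)}$ equals
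$\delta e^{-i\tau L}(1-z^2)^{4-l}$ times a fixed polynomial in $z$ and
$\tau$, of degree at most $l$ in $\tau$. So $G^{(4)}=O(\tau^4)$ in the
disc. By Cauchy's estimates, the $m$-th Taylor coefficient of $G$ is
$O(\tau^4m^{-4})$ for $m\geq4$. Hence $G$ and $G'$ are continuous on
the closed disc, where the Taylor polynomial $H$ of $G$ of order $n-3$
satisfies
\begin{equation}\label{H}
G-H=O(\tau^4n^{-3})=o(\delta^2),\qquad G'-H'=O(\tau^4n^{-2})=o(1).
\end{equation}
Define a regular polynomial $P=A+Bj$ of degree $n$ by
$$A(z)=\left(\frac{1-iz}2\right)^2H(z),\qquad
B(z)=\frac\delta2\,z^{n-2}(1+z^2).$$

We first locate its zeros. By \eqref{split},
$$P^s(z)=\frac{(1+z^2)^2}{16}\left(H(z)H^c(z)+4\delta^2z^{2n-4}\right).$$
The second factor has degree $2n-4$. By \eqref{G} and \eqref{H},
$|HH^c|\leq(1+o(1))\delta^2$ on the unit circle. For large $n$,
Rouch\'e's theorem places all the roots of that factor in the open
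disc. Thus $P\in\pp_n$.

Next, $L(i)=i\pi/2$ gives $|G(i)|=1$, so that
\begin{equation}\label{size}
\|P\|\geq|P(i)|=|H(i)|=1+O(\tau^4n^{-3}).
\end{equation}

Finally, let $z=e^{i\theta}$ with $0\leq\theta\leq\pi$, and put
$s=\sin\theta=|1-z^2|/2$ and $c=|\cos\theta|=|1+z^2|/2$. From the
definition of $G$ and from \eqref{G},
$$|G(z)|=s^4,\quad |G'(z)|\leq(\tau+4)s^3,\quad
|G(\bar z)|\leq\delta^2,\quad |G'(\bar z)|\leq(\tau+4)\delta^2 .$$
The polynomial $(1-iz)^2/4$ and its derivative are bounded by 1 on the
circle. Using \eqref{H} we obtain, uniformly in $\theta$,
$$|A'(z)|\leq(\tau+5)s^2+o(1),\qquad |(A^c)'(z)|=|A'(\bar z)|=o(1).$$
Moreover, $B^c=B$ and $|B'(z)|\leq(n-2)\delta c+\delta\leq\tau c+o(1)$.
Therefore
$$\|M_{P'}(z)\|\leq(\tau+5)
\left\|\begin{pmatrix}s^2&c\\c&0\end{pmatrix}\right\|+o(1).$$
The symmetric matrix on the right has eigenvalues $1$ and $-c^2$,
hence norm 1. By corollary \ref{norm}, $\|P'\|\leq\tau+5+o(1)$, and we
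conclude by \eqref{size}.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainturan}]
The first assertion is theorem \ref{lowdegree}. If
$0<T<\tau_n-\frac2\pi\log2$, then $Te^{\pi T/2}<n/2$. So theorems
\ref{turanlower} and \ref{turanupper} give
$$\tau_n-\frac2\pi\log2\leq T_n\leq\tau_n+5+o(1),$$
and the second assertion follows from \eqref{tau}.
\end{proof}


\end{document}
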